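\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Approaching the Maddah-Ali--Niesen Caching Rate\\ with Quasi-Polynomial Subpacketization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded caching serves $K$ users, each storing a fraction $\mu$ of a library, with a broadcast of about $(1-\mu)/\mu$ files, however large $K$ is. Known schemes that approach this rate for a general fixed $\mu$ divide every file into a number of packets $F$ that is exponential in $K$. We show that this is unnecessary. For every fixed $\mu$ and $\epsilon$, the rate $(1+\epsilon)(1-\mu)/\mu$ is achievable with $F=K^{O(\log\log K)}$. At all cache sizes, the Maddah-Ali--Niesen rate is achievable within a factor $1+\epsilon$ with $F=\exp(O(\log^2K\log\log K))$. If $\mu=K^{-\gamma}$, then polynomial $F$ suffices to approach the optimal rate exponent $\gamma$. If $\mu$ is fixed, then $F\leq K^a$ suffices for the rate $\exp(O((\log K)^{1/a}))$, for every $a>1$. The scheme resembles the layered \emph{cross-subspace alignment} and successive decoding that Jia and Jafar developed for private information retrieval, but uses many variables instead of one. As an application, we obtain cache-aided multi-user private retrieval from secure MDS coded storage with quasi-polynomial subpacketization.
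\end{abstract}

\section{Introduction}
Introduced by Maddah-Ali and Niesen \cite{MN}, coded caching turns storage at the users into multicast opportunities. Each of $K$ users caches a fraction $\mu$ of a library before the demands are known, and a single broadcast must then satisfy all demands. The \emph{rate} $R$ is the length of this broadcast, measured in files. Without coding it grows linearly with $K$. With coding it stays bounded. The price is the \emph{subpacketization} $F$, the number of packets into which each file is divided. Since a file cannot have more packets than bits, exponential growth of $F$ puts the gain out of reach in large networks \cite{SJTLD}, and the tradeoff between $R$ and $F$ has become a central question of the area. The question also connects caching to distributed computing \cite{CDC}, linear block codes \cite{TR}, finite geometry \cite{CKSB} and extremal combinatorics \cite{SZG,STD}. Table \ref{table:compare} places the results of this work among the earlier ones.

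\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}\hline
Scheme & Cache fraction $\mu$ & Rate $R$ & Subpacketization $F$\\\hline
\cite{MN} & $t/K$ & $(K-t)/(t+1)$ & $\binom{K}{t}$\\
\cite{YCTC,TR} & fixed, special values & $(1-\mu)/\mu$ & $2^{\Theta(K)}$\\
\cite{SZG} & fixed & constant, grows with $b$ & $\exp(O(K^{1/b}))$\\
\cite{STD} & fixed, or $K^{-\gamma}$ with $\gamma\ll\delta$ & $K^{\delta}$ & $K$\\
Graphs of \cite{GKK} (see text) & $1/2+\epsilon$ & $1$ & $K^{O(\log\log K)}$\\\hline
Theorem \ref{thm:main} & any fixed value & $(1+\epsilon)(1-\mu)/\mu$ & $K^{O(\log\log K)}$\\
Corollary \ref{cor:all} & $t/K$, any $t$ & $(1+\epsilon)(K-t)/(t+1)$ & $\exp(O(\log^2K\log\log K))$\\
Corollary \ref{cor:poly}(a) & $K^{-\gamma}$, any $\gamma\in(0,1)$ & $K^{(1+\epsilon)\gamma}$ & $K^{O(1)}$\\
Corollary \ref{cor:poly}(b) & any fixed value & $\exp(O((\log K)^{1/a}))$ & $K^a$\\\hline
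\end{tabular}
\caption{\small\it Rate and subpacketization as $K\to\infty$, with $a,b,\gamma,\delta,\epsilon$ fixed.}\label{table:compare}
\end{table}

For $\mu=t/K$, the scheme of \cite{MN} has rate $R_{\text{\tiny MN}}=\frac{K-t}{t+1}$ and $F=\binom Kt$. For fixed $\mu$, its rate tends to $\frac{1-\mu}{\mu}$ as $K\to\infty$. When there are at least $K$ files, $R_{\text{\tiny MN}}$ is optimal for uncoded placement \cite{WTP,YMA1}, and no scheme of any kind has rate below $R_{\text{\tiny MN}}/2.00884$ \cite{YMA2}. Placement delivery arrays \cite{YCTC}, block codes \cite{TR} and linearly coded placement \cite{CLTW} reduce $F$ at nearly the same rate, but $F$ remains exponential in $K$. Shangguan, Zhang and Ge \cite{SZG} obtained $F=\exp(O(K^{1/b}))$ at a constant rate that grows with $b$. They proved that placement delivery arrays of constant rate cannot have $F=O(K)$, and left the true growth of $F$ open. Projective geometry gives $F=K^{O(\log K)}$, but at rate $K/\mathrm{polylog}\,K$ \cite{CKSB}. Shanmugam, Tulino and Dimakis \cite{STD} used the Ruzsa--Szemer\'edi graphs of \cite{AMS} to reach $F=K$ at rate $K^\delta$, for any fixed $\delta>0$.

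The closest earlier work comes from outside caching. Fischer et al.\ \cite{FLNRRS} constructed bipartite graphs on $F+F$ vertices that split into $F^{\Omega(1/\log\log F)}$ induced matchings of linear size, and Goel, Kapralov and Khanna \cite{GKK} raised that size to $(1/2-\epsilon)F$. If the two sides are read as packets and transmissions, and the matchings as users, these graphs give $R=1$ at $\mu=1/2+\epsilon$ with $F=K^{O(\log\log K)}$. We have not seen this consequence stated, but it is immediate, so we claim no novelty for the order of $F$ at that point. Read in this way, the graphs give no scheme for $\mu<1/2$, and they approach $\frac{1-\mu}{\mu}$ only at $\mu=1/2$.

In this work we show that quasi-polynomial subpacketization suffices to approach $R_{\text{\tiny MN}}$ along the whole tradeoff, including caches that shrink with $K$. For $\mu=K^{-\gamma}$ we also determine the best rate exponent that polynomial subpacketization can approach. It is $\gamma$, the same as with unlimited subpacketization. We do not settle whether polynomial $F$ permits a constant rate for fixed $\mu$. For that case we lower the best rate known to us from $K^\delta$ to $\exp(O((\log K)^{1/a}))$, with $F\le K^a$.

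Our use of layers and successive decoding parallels the private information retrieval scheme of Jia and Jafar \cite{JJ}, which builds on cross-subspace alignment \cite{JSJ}. There, every desired stream is attached to its own point of the field, and the cross terms of all streams fall into one common space of polynomials. Several layers of symbols are stacked at different powers of the factor that belongs to that point, and they are peeled off by successive decoding with interference cancellation. We attach a point to every \emph{user}, and take the points in a space of dimension $h=O(\log K)$ for fixed $\mu$ and $\epsilon$. The extra dimensions let exponentially many users share one small space of polynomials. The layers bring the rate down from $1/\mu$ to $(1-\mu)/\mu$. Storing Taylor coefficients is familiar from multiplicity codes \cite{KSY}, and the dimension count in Lemma \ref{lemma:sep} is the usual one from the method of multiplicities \cite{DKSS}.

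{\it Notations:} We write $[K]=\{1,\dots,K\}$, and $\alpha=(\alpha_1,\dots,\alpha_h)$ is a tuple of variables. The polynomials in $\F_q[\alpha]$ of total degree less than $d$ form a space $\cP_d$ of dimension
\begin{equation}\label{eq:P}
P(d)=\binom{d+h-1}{h}=\frac{1}{h!}\prod_{i=0}^{h-1}(d+i),\qquad d\geq0.
\end{equation}
For $p\in\F_q^h$, let $\m_p$ be the ideal of polynomials that vanish at $p$. Thus $G\in\m_p^d$ means that the expansion of $G$ in powers of $\alpha-p$ has no term of degree less than $d$. The sum of the terms of degree less than $d$ in this expansion is denoted $[G]_{p,d}$. It is the unique element of $\cP_d$ that is congruent to $G$ modulo $\m_p^d$, and it depends linearly on $G$. These statements hold in every characteristic.

\section{Problem Statement: Coded Caching with Finite Subpacketization}
A server holds $N$ independent files $W_1,\dots,W_N$, each made of $F$ uniform symbols from $\F_q$. In $q$-ary units,
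\begin{equation}
H(W_n)=F\quad\forall n\in[N],\qquad H(W_1,\dots,W_N)=NF.
\end{equation}
In the placement phase, user $k\in[K]$ stores a cache $Z_k$ of at most $\mu NF$ symbols, chosen without knowledge of the demands. In the delivery phase, the demand vector ${\bf d}=(d_1,\dots,d_K)\in[N]^K$ becomes known to everyone, and the server broadcasts a signal $A^{\bf d}$ of at most $RF$ symbols. Caches and signals are functions of the files,
\begin{equation}
H(Z_1,\dots,Z_K,A^{\bf d}\mid W_1,\dots,W_N)=0.
\end{equation}
Every user must recover the demanded file without error,
\begin{equation}
H(W_{d_k}\mid A^{\bf d},Z_k)=0,\qquad\forall k\in[K],\ \forall{\bf d}\in[N]^K.
\end{equation}
We call $(\mu,R,F)$ \emph{achievable} if such a scheme exists for every $N$, with at most $F$ symbols per file. Longer files are handled by repeating the scheme. Throughout, $K\ge2$ and $0<\mu<1$, and we write
\begin{equation}
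\lambda=\ln(1/\mu).
\end{equation}

\section{Result: Achievable Rates and Subpacketization}
For integers $r\ge\nu\ge1$, a \emph{$(K,h,r,\nu)$ separating system} consists of points $p_1,\dots,p_K\in\F_q^h$ and polynomials $\delta_1,\dots,\delta_K$ of degree at most $r$ such that
\begin{equation}\label{eq:sep}
\delta_k(p_k)\neq0,\qquad \delta_k\in\m_{p_i}^{\nu}\quad\forall i\neq k.
\end{equation}
For $h=\nu=1$ one can take $\delta_k=\prod_{i\ne k}(p_i-\alpha)$. These are the terms $1/(p_k-\alpha)$ of \cite{JJ} with denominators cleared, and they have $r/\nu=K-1$. Our rate will be governed by $r/\nu$. The following lemma, which plays the role of the Cauchy--Vandermonde lemma of \cite{JJ}, shows that this ratio can be close to $1$ once $h$ is a large multiple of $\log K$.

\begin{lemma}\label{lemma:sep}
If $h\geq1$, $r\geq(2K^{1/h}-1)h$ and $q>Kr$, then a $(K,h,r,h)$ separating system exists over $\F_q$.
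\end{lemma}
\begin{proof}
Since $r\geq h$, the ratio $(r+1+i)/(h+i)$ decreases in $i$. By \eqref{eq:P},
\begin{equation}
\frac{P(r+1)}{P(h)}=\prod_{i=0}^{h-1}\frac{r+1+i}{h+i}\geq\left(\frac{r+h}{2h-1}\right)^h>\left(\frac{r+h}{2h}\right)^h\geq K.
\end{equation}
Choose $p_1,\dots,p_K$ independently and uniformly from $\F_q^h$. Membership in $\m_{p_i}^h$ imposes $P(h)$ homogeneous linear conditions, and $(K-1)P(h)<P(r+1)$. Hence, for each $k$, some nonzero polynomial of degree at most $r$ lies in $\m_{p_i}^h$ for all $i\neq k$. Let $\delta_k$ be the first such polynomial in a fixed ordering. It depends only on the points other than $p_k$, so $\Pr[\delta_k(p_k)=0]\leq r/q$ by the Schwartz--Zippel lemma \cite{Schwartz}. Therefore \eqref{eq:sep} holds for all $k$ with probability at least $1-Kr/q>0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1/K\leq\mu<1$ and $0<\epsilon\leq1$, and set
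\begin{equation}\label{eq:h}
h=\left\lceil\frac{48}{\epsilon}\,\lceil\log_2K\rceil\,\ln\frac{4}{\epsilon\mu}\right\rceil.
\end{equation}
Over every field of size $q>3Kh$, the triple $(\mu,R,F)$ is achievable with
\begin{equation}
R=(1+\epsilon)\,\frac{1-\mu}{\mu},\qquad F=\left(\frac{3h}{\lambda}\right)^{h+1}.
\end{equation}
In particular, $F=K^{O(\log\log K)}$ when $\mu$ and $\epsilon$ are fixed.
\end{theorem}

\begin{theorem}\label{thm:poly}
For every integer $h\geq4\lambda$ and every field of size $q>2hK^{1+1/h}$, the triple $(\mu,R,F)$ is achievable with
\begin{equation}
R=\mu^{-\theta},\qquad\theta=\frac{2K^{1/h}-1+1/h}{1-2\lambda/h},\qquad F=\left(\frac{3h}{\lambda}\right)^{h}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:all}
Fix $0<\epsilon\leq1$. For every $t\in[K-1]$, the rate $(1+\epsilon)\frac{K-t}{t+1}$ is achievable at $\mu=t/K$ with $F=\exp(O(\log^2K\log\log K))$. The implied constant depends only on $\epsilon$.
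\end{corollary}

\begin{corollary}\label{cor:poly}
\emph{(a)} For $0<\gamma<1$, $0<\epsilon\leq1$ and $\mu=K^{-\gamma}$, the rate $K^{(1+\epsilon)\gamma}$ is achievable with $F=K^{(14/\epsilon)\ln(42/(\epsilon\gamma))}$.
\emph{(b)} For fixed $\mu$, fixed $a>1$ and all large $K$, a rate $\exp(O((\log K)^{1/a}))$ is achievable with $F=K^a$.
\end{corollary}

These statements are proved in Section \ref{sec:proof}. Theorem \ref{thm:main} is the main result. In Corollary \ref{cor:all} it replaces $\binom Kt$, which can be as large as $2^{K-o(K)}$, at an arbitrarily small relative cost in rate. The exponent $\gamma$ in Corollary \ref{cor:poly}(a) cannot be lowered, because for $N\ge K$ every scheme has rate $\Omega(K^\gamma)$ by \cite{YMA2}. Nothing is hidden in the field size: $q$ can be a power of two close to the stated bounds, so in Theorem \ref{thm:main} a symbol has $O(\log K+\log(1/\epsilon))$ bits. The placement is linearly coded within each file. The converse that applies to it is therefore the one of \cite{YMA2}, and not the exact one for uncoded placement. Section \ref{sec:app} applies the scheme to private information retrieval.

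\section{Proof of Theorems \ref{thm:main} and \ref{thm:poly}}\label{sec:proof}
The scheme is built from a separating system and two further integers, a degree bound $s$ and a number of layers $J$. Two examples come first. One shows the layers, and the other shows how to serve more users than there are variables.

\subsection{$K=3$, $h=2$, $r=\nu=1$, $s=2$, $J=2$}
Take $p_1=(0,0)$, $p_2=(1,0)$, $p_3=(0,1)$, and
\begin{equation}
\delta_1=1-\alpha_1-\alpha_2,\qquad\delta_2=\alpha_1,\qquad\delta_3=\alpha_2.
\end{equation}
File $n$ consists of a polynomial $W_{n,1}$ of degree at most $1$ and a constant $W_{n,2}$, so $F=4$. User $k$ caches the single symbol $W_{n,1}(p_k)$ of every file, so $\mu=1/4$. The server broadcasts the six coefficients of
\begin{equation}
A^{\bf d}=\sum_{k\in[3]}\left(\delta_kW_{d_k,1}+\delta_k^2W_{d_k,2}\right).
\end{equation}
Consider user $1$, and write $W_{d_1,1}=w_0+w_1\alpha_1+w_2\alpha_2$ and $W_{d_1,2}=w_3$. Discarding the terms of degree $2$ leaves
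\begin{align}
[A^{\bf d}]_{p_1,2}=(w_0+w_3)&+\big(w_1-w_0-2w_3+W_{d_2,1}(p_1)\big)\alpha_1\notag\\
&+\big(w_2-w_0-2w_3+W_{d_3,1}(p_1)\big)\alpha_2.
\end{align}
The other two files contain six symbols that user $1$ has not cached. All six are aligned in the discarded three-dimensional space, and the interference that remains is in the cache. The user knows $w_0$, so the constant term gives $w_3$. After cancelling $w_3$, the linear terms give $w_1$ and $w_2$. The other users are symmetric under an affine change of variables. The rate is $6/4$, compared with $9/4$ for uncoded delivery.

\subsection{$K=12$, $h=9$, $r=3$, $\nu=2$, $s=20$, $J=1$}
Index the variables by the $9$ points of the affine plane of order $3$, and the users by its $12$ lines. Let $p_k$ be the indicator vector of line $k$, and let $\delta_k$ be the product of the three variables on that line. This is a small design in the sense of \cite{NW}. Two lines share at most one point, so at least two factors of $\delta_k$ vanish at $p_i$ when $i\ne k$. Thus \eqref{eq:sep} holds with $\nu=2$ over any field.

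A file is a polynomial $W_n\in\cP_{20}$, and user $i$ caches $[W_n]_{p_i,18}$ for all $n$. The broadcast is $A^{\bf d}=\sum_k\delta_kW_{d_k}\in\cP_{23}$. The part of a file that user $i$ has not cached lies in $\m_{p_i}^{18}$, and multiplication by $\delta_k$, $k\neq i$, moves it into $\m_{p_i}^{20}$. So the user can compute $\delta_iW_{d_i}$ modulo $\m_{p_i}^{20}$. Since $\delta_i(p_i)\neq0$, this determines $W_{d_i}$. We obtain
\begin{equation}
\mu=\frac{P(18)}{P(20)}=\frac{19}{42},\qquad R=\frac{P(23)}{P(20)}=\frac{899}{308}.
\end{equation}
Neither ratio involves $K$. The number of users matters only for the existence of the separating system.

\subsection{Arbitrary $K,h,r,\nu,s,J$}
Fix a $(K,h,r,\nu)$ separating system, and integers $J\geq1$ and $s\geq J\nu$. Define
\begin{equation}
s_j=s-j\nu\quad(0\leq j\leq J),\qquad D=s+\nu+J(r-\nu).
\end{equation}
File $n$ is written as $J$ polynomials, called its layers,
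\begin{equation}
W_n=(W_{n,1},\dots,W_{n,J}),\qquad W_{n,j}\in\cP_{s_{j-1}}.
\end{equation}
User $i$ stores the low-order part of every layer at its own point,
\begin{equation}
Z_i=\left([W_{n,j}]_{p_i,s_j}\right)_{n\in[N],\,j\in[J]}.
\end{equation}
The server broadcasts the coefficients of
\begin{equation}\label{eq:broadcast}
A^{\bf d}=\sum_{k\in[K]}\sum_{j\in[J]}\delta_k^{\,j}\,W_{d_k,j}.
\end{equation}
A term with index $j$ has degree less than $jr+s_{j-1}=s+\nu+j(r-\nu)\leq D$, so $A^{\bf d}\in\cP_D$.

To prove correctness, fix a user $i$ and write $\m=\m_{p_i}$. Let
\begin{equation}
E_{k,j}=W_{d_k,j}-[W_{d_k,j}]_{p_i,s_j}\in\m^{s_j}\cap\cP_{s_{j-1}}
\end{equation}
be the part of a demanded layer that is missing from $Z_i$. By subtracting the cached parts from \eqref{eq:broadcast}, the user obtains
\begin{equation}\label{eq:resid}
Y=\underbrace{\sum_{j\in[J]}\delta_i^{\,j}E_{i,j}}_{\text{desired}}+\underbrace{\sum_{k\neq i}\sum_{j\in[J]}\delta_k^{\,j}E_{k,j}}_{\text{interference}}.
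\end{equation}
For $k\neq i$ we have $\delta_k^{\,j}\in\m^{j\nu}$, and hence $\delta_k^{\,j}E_{k,j}\in\m^{j\nu+s_j}=\m^s$. So all $(K-1)J$ interference terms are aligned in the single space $\m^s\cap\cP_D$.

The user now decodes $E_{i,J},E_{i,J-1},\dots,E_{i,1}$, in this order. Suppose that $E_{i,j'}$ is known for all $j'>j$, and cancel those terms from $Y$. For $j'<j$ we have $E_{i,j'}\in\m^{s_{j'}}\subseteq\m^{s_{j-1}}$. The interference also lies in $\m^{s_{j-1}}$, because $s\geq s_{j-1}$. Therefore
\begin{equation}
Y-\sum_{j'>j}\delta_i^{\,j'}E_{i,j'}\equiv\delta_i^{\,j}E_{i,j}\pmod{\m^{s_{j-1}}}.
\end{equation}
Write $\delta_i=c(1-g)$, where $c=\delta_i(p_i)\neq0$ and $g\in\m$. Then $c^{-1}(1+g+\dots+g^{s-1})$ is an inverse of $\delta_i$ modulo $\m^s$. Multiplying by its $j^{th}$ power gives $E_{i,j}$ modulo $\m^{s_{j-1}}$. This determines $E_{i,j}$, since $E_{i,j}\in\cP_{s_{j-1}}$. By induction the user recovers every $E_{i,j}$, and adding the cached parts gives $W_{d_i}$. Table \ref{table:scheme} summarizes the construction.

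\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}\hline
&Layer $j$, as seen by user $i$ (degrees in powers of $\alpha-p_i$)\\\hline
File & degrees $0,\dots,s_{j-1}-1$\\
Cache & degrees $0,\dots,s_j-1$\\
Multiplier in the broadcast & $\delta_k^{\,j}$, for the file demanded by user $k$\\
Desired symbols are read from & degrees $s_j,\dots,s_{j-1}-1$, after cancelling layers $j+1,\dots,J$\\
Uncached interference lies in & degrees $s,\dots,D-1$, for all $j$ and all $k\neq i$\\\hline
\end{tabular}
\caption{\small\it Placement, delivery, and the dimensions occupied by desired symbols and by interference.}\label{table:scheme}
\end{table}

Counting symbols, the scheme has subpacketization, cache fraction and rate
\begin{equation}\label{eq:params}
F_0=\sum_{j=0}^{J-1}P(s_j),\qquad\mu_0=\frac{1}{F_0}\sum_{j=1}^{J}P(s_j),\qquad R_0=\frac{P(D)}{F_0}.
\end{equation}
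It remains to choose the parameters. Three estimates follow from \eqref{eq:P}. For integers $d\geq1$ and $x\geq0$, with $x\leq d$ in the second line,
\begin{align}
\frac{P(d+x)}{P(d)}&=\prod_{i=0}^{h-1}\left(1+\frac{x}{d+i}\right)\leq\exp\left(\frac{hx}{d}\right),\label{eq:up}\\
\frac{P(d-x)}{P(d)}&=\prod_{i=0}^{h-1}\left(1-\frac{x}{d+i}\right)\leq\exp\left(-\frac{hx}{d+h}\right),\label{eq:down}\\
P(d)&\leq\left(\frac{3(d+h)}{h}\right)^h.\label{eq:size}
\end{align}
For both theorems we take
\begin{equation}\label{eq:s}
\nu=h,\qquad s=\lfloor h^2/\lambda\rfloor-h,
\end{equation}
and we verify $s_J>0$ in each case below. Since $s_{j-1}+h\leq h^2/\lambda$, inequality \eqref{eq:down} gives $P(s_j)\leq e^{-\lambda}P(s_{j-1})$ for all $j\in[J]$. Together with \eqref{eq:size}, this shows that
\begin{equation}\label{eq:common}
\mu_0\leq\mu,\qquad F_0\leq J\,P(s)\leq J\left(\frac{3h}{\lambda}\right)^h.
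\end{equation}

\subsection{$J=\lceil\ln(4/\epsilon)/\lambda\rceil$: Theorem \ref{thm:main}}
Let $u=\lceil\log_2K\rceil$ and $\Lambda=\lambda+\ln(4/\epsilon)$, so that $h=\lceil48u\Lambda/\epsilon\rceil$. We will use
\begin{equation}\label{eq:basic}
\lambda\leq\Lambda,\qquad J\lambda\leq\Lambda,\qquad e^{-J\lambda}\leq\epsilon/4,\qquad1+\lambda\leq2u,
\end{equation}
where the last inequality holds because $\mu\geq1/K$. Take $r=h+2u$. Since $u\leq h$, we have $1+u/h\geq2^{u/h}\geq K^{1/h}$, which is the condition on $r$ in Lemma \ref{lemma:sep}. Also $q>3Kh\geq Kr$. Hence the separating system exists, and $D=s+h+2Ju$.

By \eqref{eq:s} and \eqref{eq:basic},
\begin{equation}
\frac{h^2}{\lambda}\geq s_J\geq\frac{h^2}{\lambda}-(J+2)h\geq\frac{h^2}{\lambda}\left(1-\frac{3\Lambda}{h}\right)>0,
\end{equation}
where $3\Lambda/h\leq1/16$. So the quantity $\lambda'=h^2/s_J$ satisfies
\begin{equation}\label{eq:lambda}
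\lambda\leq\lambda'\leq\lambda\left(1+\frac{6\Lambda}{h}\right)\leq2\lambda.
\end{equation}
Inequality \eqref{eq:up} gives $P(s)\leq e^{j\lambda'}P(s_j)$ for $0\leq j\leq J$, and also $P(D)\leq P(s)\exp(\lambda'+2Ju\lambda'/h)$. Summing a geometric series in \eqref{eq:params}, we get
\begin{equation}\label{eq:three}
F_0\geq P(s)\,\frac{1-e^{-J\lambda'}}{1-e^{-\lambda'}},\qquad
R_0\leq\left(e^{\lambda'}-1\right)\cdot\exp\left(\frac{2Ju\lambda'}{h}\right)\cdot\frac{1}{1-e^{-J\lambda'}}.
\end{equation}
We bound the three factors using \eqref{eq:basic} and \eqref{eq:lambda}. The function $(1-e^{-x})/x$ is decreasing, so
\begin{equation}
\frac{e^{\lambda'}-1}{e^{\lambda}-1}\leq\frac{\lambda'}{\lambda}\,e^{\lambda'-\lambda}\leq\exp\left(\frac{6\Lambda(1+\lambda)}{h}\right)\leq\exp\left(\frac{12u\Lambda}{h}\right).
\end{equation}
The second factor is at most $\exp(4u\Lambda/h)$. The third is at most $1/(1-\epsilon/4)\leq e^{\epsilon/3}$. Since $16u\Lambda/h\leq\epsilon/3$ and $e^{2\epsilon/3}\leq2^\epsilon\leq1+\epsilon$,
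\begin{equation}
R_0\leq e^{2\epsilon/3}\left(e^\lambda-1\right)\leq(1+\epsilon)\,\frac{1-\mu}{\mu}.
\end{equation}
Finally, $J\leq\Lambda/\lambda\leq3h/\lambda$, so \eqref{eq:common} gives $F_0\leq(3h/\lambda)^{h+1}$. This proves Theorem \ref{thm:main}.

For Corollary \ref{cor:all}, if $t<3/\epsilon$ then the scheme of \cite{MN} already has $F\leq K^{3/\epsilon}$. Otherwise, apply Theorem \ref{thm:main} with $\epsilon/3$ in place of $\epsilon$. The rate is
\begin{equation}
\left(1+\frac\epsilon3\right)\frac{K-t}{t}\leq\left(1+\frac\epsilon3\right)^2\frac{K-t}{t+1}\leq(1+\epsilon)\frac{K-t}{t+1}.
\end{equation}
Here $1/K\leq\lambda\leq\ln K$. If $\lambda\geq1$, then $h=O(\lambda\log K)$ and $\log(3h/\lambda)=O(\log\log K)$. If $\lambda<1$, then $h=O(\log K)$ and $\log(3h/\lambda)=O(\log K)$. In both cases $\log F=O(\log^2K\log\log K)$.

\subsection{$J=1$: Theorem \ref{thm:poly}}
Take $r=\lceil(2K^{1/h}-1)h\rceil$. Then $r\leq2hK^{1/h}$, so $q>Kr$ and Lemma \ref{lemma:sep} applies. Since $h\geq4\lambda$, we have $s\geq3h$, and so $s_1>0$. Moreover $s\geq(h^2/\lambda)(1-2\lambda/h)$ and $D=s+r$. By \eqref{eq:up},
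\begin{equation}
\ln R_0=\ln\frac{P(s+r)}{P(s)}\leq\frac{hr}{s}\leq\lambda\,\frac{r/h}{1-2\lambda/h}\leq\lambda\theta.
\end{equation}
Together with \eqref{eq:common}, this proves Theorem \ref{thm:poly}.

For Corollary \ref{cor:poly}(a), take $h=\lceil(12/\epsilon)\ln K\rceil$, which is at least $4\lambda$ and at most $(14/\epsilon)\ln K$. Then $2K^{1/h}-1\leq1+\epsilon/5$, $1/h\leq\epsilon/8$ and $2\lambda/h\leq\epsilon/6$. Hence $\theta\leq(1+\epsilon/3)/(1-\epsilon/6)\leq1+\epsilon$. The bound on $F$ follows from $3h/\lambda\leq42/(\epsilon\gamma)$.

For Corollary \ref{cor:poly}(b), let $h$ be the largest integer with $h\geq4\lambda$ and $(3h/\lambda)^h\leq K^a$. It exists for large $K$, and $h\leq a\ln K$ because $3h/\lambda\geq12$. By maximality,
\begin{equation}
K^{1/h}<\left(\frac{3(h+1)}{\lambda}\right)^{(h+1)/(ah)}=O(h^{1/a}).
\end{equation}
Therefore $\ln R\leq\lambda\theta\leq4\lambda K^{1/h}=O((\log K)^{1/a})$.

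\section{Cache-Aided Multi-User Private Information Retrieval}\label{sec:app}
Zhang et al.\ \cite{ZWSJC} studied cache-equipped users who retrieve files from several servers while hiding their demands from those servers. Their product design combines the scheme of \cite{MN} with private retrieval, and it inherits the factor $\binom Kt$ in its subpacketization. We use the same product idea with the scheme of Section \ref{sec:proof}, and we also allow secure coded storage and colluding servers.

\subsection{Multi-User Private Retrieval: Problem Statement}
There are $N$ files of $\ell$ symbols each, and $N_s$ servers. Server $v$ stores $S_v$, which has $N\ell/K_c$ symbols. Any $X+K_c$ servers determine the files, and any $X$ servers learn nothing about them,
\begin{equation}
I\big((S_v)_{v\in\mathcal X};W_1,\dots,W_N\big)=0,\qquad\forall\mathcal X\subseteq[N_s],\ |\mathcal X|=X.
\end{equation}
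Each of $K$ users has previously cached at most $\mu N\ell$ symbols. The users know the demand vector ${\bf d}$, which is independent of the files. They send a query $Q_v$ to each server $v$, and any $T$ servers must learn nothing about the demands,
\begin{equation}
I\big((Q_v,S_v)_{v\in\mathcal T};{\bf d}\big)=0,\qquad\forall\mathcal T\subseteq[N_s],\ |\mathcal T|=T.
\end{equation}
Server $v$ broadcasts a function of $(Q_v,S_v)$ to all users, and user $k$ must recover $W_{d_k}$. The \emph{load} is the total number of broadcast symbols divided by $\ell$.

\subsection{A New Scheme for Multi-User Private Retrieval}
Let $L=N_s-(K_c+X+T-1)\geq1$ and $q\geq N_s+L$. We use the following single-user result \cite[Theorem 1 and its proof, with $U=B=0$]{JJ}. For messages that are row vectors in $\F_q^{LK_c}$, there are a storage code and a query distribution that meet the storage, security and privacy constraints above. Each server answers with a row vector $a_v\in\F_q^{K_c}$. The desired message equals $(a_1,\dots,a_{N_s})\,{\bf G}$, where the decoding matrix ${\bf G}$ depends on neither the demand nor the queries.

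Take a caching scheme from Section \ref{sec:proof}, over a field that is large enough for both constructions. Its broadcast \eqref{eq:broadcast} has the form $\sum_k{\bf\Gamma}_kW_{d_k}$, for fixed $R_0F_0\times F_0$ matrices ${\bf\Gamma}_k$. Write each file as an $F_0\times LK_c$ matrix. Every row is stored by the code of \cite{JJ} with independent noise, and every column is cached as in Section \ref{sec:proof}.

Each user generates an independent query of \cite{JJ} for its own demand. Server $v$ applies the query of user $k$ to all $F_0$ rows, which gives an $F_0\times K_c$ matrix $a_v^{(k)}$. It broadcasts
\begin{equation}
B_v=\sum_{k\in[K]}{\bf\Gamma}_k\,a_v^{(k)}.
\end{equation}
Every user can then compute
\begin{equation}
(B_1,\dots,B_{N_s})\,{\bf G}=\sum_{k\in[K]}{\bf\Gamma}_k\,\big(a_1^{(k)},\dots,a_{N_s}^{(k)}\big)\,{\bf G}=\sum_{k\in[K]}{\bf\Gamma}_kW_{d_k}.
\end{equation}
Each column of this matrix is a broadcast of the form \eqref{eq:broadcast}, so every user recovers its file. The storage is $X$-secure because the rows use independent noise. The $K$ queries use independent randomness, and the part of each that is seen by $T$ servers has a distribution that does not depend on the demand. This gives $T$-privacy.

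The servers send $N_sK_cR_0F_0$ symbols in total, and $\ell=LK_cF_0$. For fixed $\mu$ and $\epsilon$ and large $K$, Theorem \ref{thm:main} therefore gives the load
\begin{equation}
(1+\epsilon)\cdot\frac{1-\mu}{\mu}\cdot\frac{N_s}{N_s-(K_c+X+T-1)}\qquad\text{with}\qquad\ell=LK_c\,K^{O(\log\log K)}.
\end{equation}
For $X=0$ and $T=K_c=1$, this is within a factor $1+\epsilon$ of the load of the product design of \cite{ZWSJC} in the limit of many files and many users.

\section{Conclusion}
Exponential subpacketization is not needed to approach the Maddah-Ali--Niesen rate. Layered interference alignment in many variables does so with quasi-polynomial subpacketization at every cache size, and it approaches the optimal rate exponent with polynomial subpacketization when $\mu=K^{-\gamma}$. These results are asymptotic, and the constants in \eqref{eq:h} are far too large for networks of practical size. The main remaining question is whether, for fixed $\mu$, the factor $\log\log K$ in the exponent can be removed. It would also be useful to obtain the full range of Corollary \ref{cor:all} with uncoded placement, perhaps by adapting the graphs of \cite{FLNRRS,GKK}.

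\end{document}
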